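\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{Wronskians and deformations of canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kawamata's theorem on deformations of
canonical singularities, in which a Wronskian determinant replaces the
extension theorem for pluricanonical forms.
\end{abstract}

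\maketitle

\section{Introduction}

Canonical singularities, introduced by Reid \cite{R}, are the singularities
of canonical models. For the moduli theory of these models one needs to know
that being canonical is an open condition in flat families. This was proved
by Kawamata \cite{K1}. We give a short new proof of his theorem:

\begin{main}
Let $(X,x_0)$ be a germ of a complex algebraic variety, $(S,s_0)$ a germ of
a smooth curve, and $\pi\colon X\to S$ a flat morphism of germs. If the
singularities of $X_0=\pi^{-1}(s_0)$ are canonical, then so are those of $X$
and of the nearby fibers $X_s=\pi^{-1}(s)$.
\end{main}

Here the singularities of a normal variety $X$ are called \emph{canonical}
when $K_X$ is $\mathbb Q$-Cartier and $K_Y\ge\mu^*K_X$ for one, and hence
every, resolution $\mu\colon Y\to X$.

The Gorenstein case follows from Elkik's work on rational singularities
\cite{E1,E2}. In general, Stevens \cite{St} showed that $K_X$ is
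$\mathbb Q$-Cartier, which left the question of the sign of the
discrepancies. Kawamata answered it by extending pluricanonical forms from a
resolution of $X_0$ to a resolution of $X$, following Siu \cite{Si}. That
argument was simplified in \cite{K2} and \cite{N}, where terminal
singularities are also treated, and its analytic counterpart was simplified
by P\u aun \cite{P}. These extension theorems rest on multiplier ideals or
singular metrics, and on repeated use of the Kawamata--Viehweg or the
Ohsawa--Takegoshi theorem. Another proof \cite[Proposition 3.5]{dFH} rests on
the minimal model program of \cite{BCHM}.

Our proof works on a single resolution and uses none of these tools. Fix an
exceptional divisor $E$ over $X$, with discrepancy $\delta$, and an ideal
$\fa$ whose blow-up resolves $X_0$. Let $\gamma$ be the supremum of the
ratios $m/l$ such that every function in $\fa^l$ has a lift to $X$ vanishing
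to order at least $m$ along $E$. The Wronskian of such lifts yields new
lifts, and asymptotically the ratio changes by $-\delta/(\dim X+1)$. Since
$\gamma$ is finite, $\delta$ cannot be negative.

Like the preprint version of \cite{K1}, we start from Stevens' result. We
recall its short proof, which uses the classical fact that canonical
singularities are Cohen--Macaulay. From then on we need only resolution of
singularities, Zariski's connectedness theorem and Taylor expansions. We do
not reprove the invariance of plurigenera, which the extension method also
gives.

The idea of starting from an ample divisor and adding multiples of the
canonical divisor step by step is Siu's. The number $\gamma$ is a variant of
an invariant of Samuel \cite{Sa}, and it is finite by Izumi's inequality
\cite{Iz}, of which we prove the case that we need. Wronskians, or
determinants of jets, are classical. They also appear, together with Seshadri
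constants, in recent work on canonical non-vanishing (see \cite[\S7]{J}). We
do not know of an earlier application to the present problem.

\section{Proof of the Main Theorem}

We represent the germ by an affine variety $X=\Spec R$ of dimension $n+1$,
which we shrink around $x_0$ when necessary. Let $t\in R$ be the pull-back of
a local parameter at $s_0$. Then $X_0=\Spec R_0$, where $R_0=R/tR$ is a
normal domain.

The first lemma is the known starting point \cite[\S6]{St}. The argument is
that of \cite[12.1.8]{KM} and \cite[Proposition 3.1]{dFH}.

\begin{lemma}\label{cartier}
$X$ is normal, and $rK_X$ is Cartier for some positive integer $r$.
\end{lemma}

\begin{proof}
Canonical singularities are Cohen--Macaulay \cite{E2} and Gorenstein in
codimension $2$ \cite{R}. Normality and the Gorenstein property pass from a
Cartier divisor to the ambient local ring. So $X$ is normal. Take $r$ with
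$rK_{X_0}$ Cartier and put $L=\cO_X(rK_X)$. Suppose that $L$ fails to be
invertible at some points of $X_0$, and let $\xi$ be a generic point of this
set. Then $\dim\cO_{X_0,\xi}\ge3$.

Let $U$ and $U_0$ be the punctured spectra of $\cO_{X,\xi}$ and
$\cO_{X_0,\xi}$. Adjunction gives $L|_{U_0}\simeq\cO_{U_0}$, and
$H^1(U_0,\cO_{U_0})=0$ because the depth is at least $3$. Hence $t$ acts
surjectively on $H^1(U,L)$. This module is finitely generated, as it is for
any reflexive sheaf on a normal local ring of a variety in dimension at least
$3$ \cite[VIII, 2.3]{G}. By Nakayama's lemma it is zero. Thus $L$ has a
section on $U$ with no zero on $U_0$. The zero divisor of this section has
dimension at most $1$, so it is empty. Therefore $L_\xi$ is free, a
contradiction.
\end{proof}

Fix a generator $\theta$ of $\cO_X(rK_X)$. Choose a projective resolution
$\mu\colon Y\to X$ on which the strict transform $X_0'$ of $X_0$ is smooth.
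It is the blow-up of an ideal $I\subset R$ \cite[II.7.17]{H}. After dividing
$I$ by a power of $t$, we have $I\not\subset tR$. Then $X_0'$ is the blow-up
of $X_0$ along the nonzero ideal
\[
\fa=IR_0 .
\]
We may assume that every $\mu$-exceptional prime divisor meets
$\mu^{-1}(x_0)$. Let $E$ be one of them, and let
$\delta=\frac1r\ord_E\theta$ be its discrepancy. Our task is to show that
$\delta\ge0$.

For a real number $m$, let $\fb_m\subset R_0$ be the image of the ideal
$\{f\in R:\ord_Ef\ge m\}$. We have $\fb_0=R_0$ and
$\fb_m\fb_{m'}\subset\fb_{m+m'}$. Put
\[
\gamma=\sup\{\,m/l : l\in\mathbb Z_{>0},\ \fa^l\subset\fb_m\,\}\ \ge 0 .
\]

\begin{definition}\label{wr}
Let $V$ be a smooth variety with local (\'etale) coordinates
$z_1,\dots,z_d$, and let $l\ge0$ be an integer. There are $N=\binom{l+d}{d}$
monomials $z^\beta$ of degree at most $l$. The exponents of any one variable
in these monomials add up to
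\[
w=\frac{Nl}{d+1},
\]
as one sees by homogenizing and using the symmetry of the $d+1$ variables.
The \emph{Wronskian} of order $l$ of rational functions $f_1,\dots,f_N$ is
the rational $w$-canonical form
\[
W(f_1,\dots,f_N)=
\det\Bigl(\frac{\partial^\beta f_i}{\beta!}\Bigr)_{i,\,|\beta|\le l}\,(dz)^w,
\qquad dz=dz_1\wedge\dots\wedge dz_d .
\]

This form is independent of the coordinates. Indeed, at a general point $p$
the matrix expresses the $f_i$ in the basis $(z-z(p))^\beta$ of
$\cO_{V,p}/\fm_p^{l+1}$. A change of coordinates with Jacobian matrix $J$
changes this basis by a block triangular matrix with diagonal blocks
$\Sym^kJ$, $0\le k\le l$, whose determinant is $(\det J)^w$. Thus $W$ depends
only on the function field, and it is regular on any smooth model on which
the $f_i$ are regular.

Multiplication by a function $h$ on $\cO_{V,p}/\fm_p^{l+1}$ has determinant
$h(p)^N$. Hence $W(hf_1,\dots,hf_N)=h^NW(f_1,\dots,f_N)$. Taking for $h$ a
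power of a local equation of a prime divisor $F\subset V$, we obtain
\begin{equation}\label{order}
\ord_FW(f_1,\dots,f_N)\ge N\min_i\ord_Ff_i .
\end{equation}
The matrix of the monomials themselves is triangular with diagonal entries
$1$, so we also have
\begin{equation}\label{monomial}
W\bigl((hz^\alpha)_{|\alpha|\le l}\bigr)=h^N(dz)^w .
\end{equation}
\end{definition}

The next lemma is a case of Izumi's inequality. We write $\mult_yf$ for the
order of vanishing of a function $f$ at a smooth closed point $y$.

\begin{lemma}\label{izumi}
For any closed points $y,y'\in\mu^{-1}(x_0)$ there is a constant $C>0$ such
that $\mult_yf\le C\mult_{y'}f$ for all nonzero regular functions $f$ on $Y$.
\end{lemma}

\begin{proof}
Since $X$ is normal, the projective fiber $\mu^{-1}(x_0)$ is connected. Using
a chain of curves, we may therefore assume that $y$ and $y'$ lie on one
irreducible projective curve $\Gamma\subset Y$. Let
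$\rho\colon\tilde\Gamma\to Y$ be its normalization. Fix an ample line bundle
$H$ on $\tilde\Gamma$ such that $\rho^*T_Y\otimes H$ is globally generated.
Then, for every $k$, the bundle $\Sym^k\rho^*\Omega_Y$ is a subbundle of a
direct sum of copies of $H^k$.

Let $k$ be the least multiplicity of $f$ at a point of $\Gamma$. The Taylor
terms of degree $k$ of $f$ define a nonzero section of
$\Sym^k\rho^*\Omega_Y$. Its local coefficients are the $k$-th derivatives of
$f$, up to constants, so it vanishes to order at least $\mult_yf-k$ at a
point over $y$. A nonzero section of $H^k$ has only $k\deg H$ zeros. Hence
\[
\mult_yf\le(1+\deg H)\,k\le(1+\deg H)\mult_{y'}f . \qedhere
\]
\end{proof}

\begin{lemma}\label{gamma}
\textup{(a)} $\gamma$ is finite.

\textup{(b)} If $l\ge1$ and $\fa^l\cO_{X_0'}\subset\fb_m\cO_{X_0'}$, then
$m\le\gamma l$.
\end{lemma}

\begin{proof}
(a) Fix a nonzero $a\in\fa$ and closed points $y\in E$ and $y'\in X_0'$ over
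$x_0$. If $\fa^l\subset\fb_m$, then $a^l$ has a lift $f\in R$ with
$\ord_Ef\ge m$. By Lemma \ref{izumi},
\[
m\le\mult_yf\le C\mult_{y'}f\le C\mult_{y'}(f|_{X_0'})=Cl\mult_{y'}a,
\]
where the last two multiplicities are taken on $X_0'$.

(b) We have $X_0'=\Proj A$ for $A=\bigoplus_{k\ge0}\fa^k$. The finitely
generated graded module $(\fa^l+\fb_m)A/\fb_mA$ defines the zero sheaf, so it
vanishes in some degree $k$. This means that
$\fa^{l+k}\subset\fb_m\fa^k$. By iteration,
$\fa^{ql+k}\subset\fb_m^q\fa^k\subset\fb_{qm}$ for all $q\ge1$. Thus
$\gamma\ge qm/(ql+k)$, and we let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Suppose that $\fa^l\subset\fb_m$ with $l\ge1$. Let $N$ and $w=Nl/(n+2)$ be
the numbers of Definition \ref{wr} for $d=n+1$. We claim that
\begin{equation}\label{claim}
\fa^{rNl}\cO_{X_0'}\subset\fb_{r(Nm-w\delta)}\cO_{X_0'} .
\end{equation}

We check this at a closed point $p\in X_0'$. It lies in a chart
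$\Spec R_0[\fa/a]$ with $a\in\fa$, on which $a$ generates $\fa\cO_{X_0'}$.
The set $\fa/a$ contains $R_0$, so it generates the ring of the chart as a
$\mathbb C$-algebra. We can therefore choose local coordinates
$z_1,\dots,z_n$ at $p$ in $\fa/a$. For $|\alpha|\le l$ the function
$a^lz^\alpha$ belongs to $\fa^l$, and so has a lift $f_\alpha\in R$ with
$\ord_Ef_\alpha\ge m$. Put
\[
W=W\bigl((t^jf_\alpha)_{j+|\alpha|\le l}\bigr),\qquad g=W^r/\theta^w .
\]
The function $g$ is regular on the smooth locus of $X$, hence $g\in R$ by
normality. By \eqref{order} on $Y$ we have $\ord_Eg\ge r(Nm-w\delta)$, so
\[
g|_{X_0}\in\fb_{r(Nm-w\delta)} .
\]

We now compute $g|_{X_0}$. Lift the $z_i$ to the local ring of $X$ at the
generic point of $X_0$. There $t,z_1,\dots,z_n$ are coordinates, and we write
\[
W=D\,(dt\wedge dz)^w,\qquad\theta=u\,(dt\wedge dz)^r .
\]
Then $D^r=u^wg$, and $D$ is the determinant of the matrix with entries
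$\partial_t^i\partial_z^\beta(t^jf_\alpha)/(i!\,\beta!)$. On $t=0$ such an
entry is zero for $i<j$, and equals $\partial_z^\beta(a^lz^\alpha)/\beta!$
for $i=j$. So the matrix becomes block triangular, and its $j$-th diagonal
block is the Wronskian matrix of the functions $a^lz^\alpha$,
$|\alpha|\le l-j$, on $X_0$. By \eqref{monomial}, $D|_{X_0}=a^{Nl}$.
Therefore
\[
a^{rNl}=(u|_{X_0})^w\cdot g|_{X_0} .
\]
By adjunction, the form $u|_{X_0}(dz)^r$ generates $\cO_{X_0}(rK_{X_0})$.
Since $X_0$ has canonical singularities, this form is regular on $X_0'$. In
other words, $u|_{X_0}\in\cO_{X_0',p}$. This proves \eqref{claim}.

From \eqref{claim} and Lemma \ref{gamma}(b) we get
$Nm-w\delta\le\gamma Nl$, that is,
\begin{equation}\label{gain}
\frac ml\le\gamma+\frac{\delta}{n+2}.
\end{equation}
The supremum of the left-hand side is $\gamma$, which is finite by Lemma
\ref{gamma}(a). Hence $\delta\ge0$, and $X$ has canonical singularities.

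Finally, for all but finitely many $s$, the fiber $X_s$ is normal, and
$Y_s=\mu^{-1}(X_s)$ is smooth and contains no $\mu$-exceptional divisor. Then
$Y_s\to X_s$ is a resolution. By adjunction, $rK_{X_s}$ is Cartier and
$K_{Y_s}-\mu^*K_{X_s}=(K_Y-\mu^*K_X)|_{Y_s}\ge0$.
\end{proof}

\begin{remark}
The order of the Wronskian has to grow with $l$. Wronskians of order $1$
would give \eqref{gain} with $\delta/l$ in place of $\delta$, and this term
could disappear in the supremum.
\end{remark}

The same determinant gives the sharper inequality of
\cite[Theorem 1.4]{K2}:

\begin{theorem}
In the situation above, $K_Y+X_0'\ge\mu^*(K_X+X_0)$.
\end{theorem}

\begin{proof}
We must show that $\delta\ge e$, where $e=\ord_Et$. We change only the
exponents of $a$, so as to use the vanishing of $t^j$ along $E$.

The ideal $I$ vanishes along the exceptional divisor $E$, so $\gamma\ge1$.
Fix $c$ with $0<c<\gamma$. Taking powers of one inclusion
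$\fa^{l'}\subset\fb_{m'}$ with $m'/l'>c$, we see that $\fa^k\subset\fb_{ck}$
for all large $k$. Take $l$ large, and put
\[
l_j=l+\lceil(l-j)e/c\rceil\qquad(0\le j\le l).
\]
With $p$, $a$ and $z$ as before, and for $j+|\alpha|\le l$, lift
$a^{l_j}z^\alpha$ to $f_{j,\alpha}\in R$ with $\ord_Ef_{j,\alpha}\ge cl_j$.
Then $\ord_E(t^jf_{j,\alpha})\ge(c+e)l$. For the Wronskian of order $l$ of
the functions $t^jf_{j,\alpha}$, the block triangular computation gives
$D|_{X_0}=a^M$, where
\[
M=\sum_{j+|\alpha|\le l}l_j\le N(l+1)+(Nl-w)\frac ec .
\]
As before, Lemma \ref{gamma}(b) yields $N(c+e)l-w\delta\le\gamma M$. Divide
by $Nl$, let $l\to\infty$, and then let $c\to\gamma$. The result is
\[
\gamma+e-\frac{\delta}{n+2}\le\gamma+e-\frac{e}{n+2},
\]
so $\delta\ge e$.
\end{proof}

\end{document}
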